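\documentclass[12pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amssymb,amsmath,enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand\bQ{\mathbb{Q}}
\newcommand\bZ{\mathbb{Z}}
\newcommand\bP{\mathbb{P}}
\newcommand\Gm{\mathbb{G}_m}
\newcommand\Ql{\overline{\mathbb{Q}}_\ell}
\newcommand\cV{\mathcal{V}}
\newcommand\cN{\mathcal{N}}
\newcommand\cO{\mathcal{O}}
\newcommand\cS{\mathcal{S}}
\newcommand\one{\mathbf{1}}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\DM}{DM}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\mult}{mult}

\title{Local systems on germ complements in arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

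\begin{document}

\begin{abstract}
We prove a Monodromy Theorem in several variables for all excellent strictly henselian regular local rings, including those of positive and mixed characteristic. The $\ell$-adic cohomology jump loci of rank one local systems on a germ complement are finite unions of torsion translates of algebraic subtori, taken from one finite list that does not depend on $\ell$. The locus of tame monodromy eigenvalues of a tuple of functions is a hypersurface defined over $\bQ$ and independent of $\ell$.
\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be an excellent strictly henselian regular local ring, and let $p\ge1$ be the characteristic exponent of its residue field. Examples are $\mathbb{C}\{x_1,\ldots,x_n\}$, $\overline{\mathbb{F}}_p[[x_1,\ldots,x_n]]$ and $W(\overline{\mathbb{F}}_p)[[x_1,\ldots,x_n]]$. We call a non-empty open subset $U\subset\spec A$ a \emph{germ complement}. It plays the role of the complement of an analytic set in a small ball.

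Let $\Gamma=\varprojlim\mu_m(A)$, with $m$ prime to $p$, and fix a topological generator $\gamma$. Let $\ell\ne p$ be a prime. We call $\lambda\in(\Ql^*)^r$ \emph{tame} if each $\lambda_j$ is the value at $\gamma$ of a continuous character of $\Gamma$. This means that $\lambda_j$ is an $\ell$-adic unit whose residue has order prime to $p$. The roots of a tuple $F=(f_1,\ldots,f_r)$ of units on $U$ form a $\Gamma^r$-torsor, so a tame $\lambda$ defines a rank one local system $L_\lambda=L_\lambda(F)$.

Take for $f_1,\ldots,f_r$ equations of the prime divisors missing from $U$. By Kummer theory, every rank one $\Ql$-local system on $U$ is uniquely of the form $W\otimes L_\lambda$, where the order of $W$ is a power of $p$. The cohomology jump loci are therefore the sets
$$
\cV^i_k(U,W)=\{\lambda\text{ tame}\mid \dim H^i(U,W\otimes L_\lambda)\ge k\}.
$$

For a finite set $\cN\subset\bZ^r$, a \emph{layer} of $\cN$ is a connected component of one of the groups $\{\lambda\mid\lambda^n=1\text{ for all }n\in\cN'\}$, with $\cN'\subset\cN$. There are finitely many layers, and each is a torsion translate of an algebraic subtorus. Our first result is:

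\begin{theorem}\label{thrmMain}
Let $U$ be a germ complement and $U'\to U$ a finite \'etale Galois cover. There is a finite set $\cN\subset\bZ^r$ with the following property. For every prime $\ell\neq p$, every $\Ql$-local system $W$ trivialized by $U'$, and all $i$ and $k$, the locus $\cV^i_k(U,W)$ is the set of tame points of a union of layers of $\cN$.
\end{theorem}

For complex analytic germs and Betti cohomology, the structure of the jump loci is the theorem of Budur--Wang \cite{BW}. Their proof uses topological algebraization, the Riemann--Hilbert correspondence and the Gelfond--Schneider theorem. These tools are specific to characteristic zero. Our proof uses none of them, nor resolution of singularities.

In \cite{BW} the structure theorem implies that $L$ and $L^{-1}$ have the same Betti numbers, because the jump loci are defined over $\bQ$. \'Etale cohomology does not come with such a rational structure. We nevertheless obtain:

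\begin{cor}\label{corInv}
For every germ complement $U$ there is an integer $N\ge1$, independent of $\ell$, such that
$$\dim H^i(U,L^{\otimes a})=\dim H^i(U,L)$$
for all $i$, all rank one local systems $L$ of finite order $m$ prime to $pN$, and all $a$ prime to $m$.
\end{cor}

For the support loci one can say much more. Let now $f_1,\ldots,f_r$ be any non-zero elements of $A$ whose product $f$ is not a unit, and let $U=\spec A[1/f]$. For a geometric point $x$ of $\{f=0\}$, let $U_x$ be the inverse image of $U$ in the strict localization at $x$. Put
$$
\cS_\ell(F)=\{\lambda\text{ tame}\mid H^\bullet(U_x,L_\lambda)\ne0\text{ for some }x\}.
$$
Over $\mathbb{C}$, the corresponding set is the support of Sabbah's specialization complex \cite{Sab, B}. It is a hypersurface by \cite{BLSW}, and it is the exponential of the zero locus of the Bernstein--Sato ideal by \cite{BVWZ}. For $r=1$ it is the set of inverses of the monodromy eigenvalues on the tame nearby cycles of $f$.

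\begin{theorem}\label{thrmSupp}
There is a hypersurface $\cS(F)\subset\Gm^r$, defined over $\bQ$, such that $\cS_\ell(F)$ is the set of tame $\Ql$-points of $\cS(F)$ for every $\ell\ne p$. Each geometric irreducible component of $\cS(F)$ is a torsion translate of a subtorus.
\end{theorem}

The multiplicities of the eigenvalues are also independent of $\ell$. Let $J_n$ be the local system obtained from the $\Gamma$-torsor of roots of $f$ by letting $\gamma$ act as a unipotent Jordan block of size $n$. For a tame $\lambda$ of finite order, we shall see that
$$
\mult_\ell(U,\lambda)=\sum_i(-1)^{i+1}\,i\cdot\dim H^i(U,L_\lambda\otimes J_n)\qquad(n\gg0)
$$
does not depend on $n$. For $r=1$, these integers are the exponents of the tame monodromy zeta function of $f$.

\begin{theorem}\label{thrmMult}
Let $m$ be prime to $p$, let $E=\bQ(\mu_m)$, and let $\lambda\in\mu_m(E)^r$. Then $\mult_\ell(U,\sigma\lambda)$ is the same for all primes $\ell\ne p$ and all embeddings $\sigma:E\to\Ql$.
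\end{theorem}

Here is the closest earlier work on the $\ell$-adic side. Gabber--Loeser \cite{GL} proved generic vanishing for perverse sheaves on a torus over a field, by showing that a generic twist has equal extensions $j_!$ and $Rj_*$. Forey--Fres\'an--Kowalski \cite{FFK} use alterations to control the exceptional characters. Esnault--Kerz \cite{EK} proved that jump loci of varieties in positive characteristic are, under a hypothesis on weights, unions of torsion translates of \emph{formal} subgroups, for one $\ell$ and one residual character at a time. For schemes of finite type over a field or a trait, independence of $\ell$ for nearby cycles is studied in \cite{Zh, LZ}. The point of Theorem \ref{thrmMult} is that the excellent ring $A$ is arbitrary.

The results fall short of two larger goals. We do not prove that the individual loci $\cV^i_k$ are independent of $\ell$. Theorem \ref{thrmMain} only reduces this, for a given $U'\to U$, to finitely many local systems. We also do not prove the Monodromy Conjecture, which relates $\cS(F)$ in characteristic zero to poles of zeta functions; see \cite{Es, BSZ} for recent progress.

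The proofs go as follows.

\begin{enumerate}[label=\it{Step \arabic*:}]
\item We show that $j_!L_\lambda=Rj_*L_\lambda$ outside finitely many hypersurfaces $\lambda^n=1$, the same for all $\ell$. This imitates the descent argument in Gabber's finiteness theorem \cite{ILO}.
\item We map $U$ to a torus over $A$ and pass to the closed fiber, where the argument of \cite{GL} applies. Hence Betti numbers are generically constant along every torsion translated subtorus. The motives of Cisinski--D\'eglise \cite{CD} keep the exceptional set independent of $\ell$. Pushing forward to a quotient group is a familiar device for abelian varieties, see \cite{KW}.
\item Semicontinuity and induction give Theorem \ref{thrmMain}. At a suitable point $x$ the cohomology is computed by a square matrix, as in the complex case, and this gives the hypersurface.
\item We read $\mult_\ell$ from the determinants of Frobenius on two constructible motives. They are built from truncations of the logarithm motive, which Ayoub \cite{Ay} used to describe unipotent nearby cycles.
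\end{enumerate}

Step 1 is in Section 2, Step 2 in Section 3, and Step 3 in Section 4. Section 5 contains Step 4 and completes the proofs. Section 6 treats singular rings.

\section{Clean extensions}\label{secClean}

From now on $A$ is an excellent strictly henselian local ring, assumed regular only when we say so. We write $S=\spec A$ and $\kappa$ for the residue field. Of $p$ we ask only that it be $1$ or a prime, and that all other primes be invertible in $A$. With the same $p$, $\Gamma$ and $\gamma$, these conventions apply to $\kappa$ and to the strict localizations of $A$. Schemes over $S$ are separated and of finite type. We use the $\ell$-adic formalism of \cite[\S6]{BS}.

We need the following theorems of Gabber from \cite{ILO}. Coefficients are finite and killed by a power of $\ell$.

\begin{enumerate}[label=(G\arabic*)]
\item (Exp.\ XIII, XV, XVIII$_{\rm A}$.) Direct images under morphisms of finite type between excellent schemes preserve constructibility. An open subset of a strictly local excellent scheme of dimension $d$ has cohomological dimension at most $2d$, and at most $d$ if it is affine.
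\item (Exp.\ VII.) Let $Y$ be excellent and $Z\subset Y$ closed and nowhere dense. There is a finite $h$-covering family $\{Y_a\to Y\}$ of finite type, with $Y_a$ regular, such that each inverse image of $Z$ is the support of a strict normal crossings divisor.
\item (Exp.\ XVI.) Let $X$ be regular and strictly local, and let $t_1,\ldots,t_s$ be part of a regular system of parameters. Up to Tate twists, the cohomology of $X[1/t_1\cdots t_s]$ with coefficients in $\bZ/\ell^n$ is the exterior algebra on the Kummer classes of the $t_j$.
\item (Exp.\ XVI, XVII.) Let $X$ be regular, excellent and strictly local of dimension $d$, with closed point $x$. The constant sheaf is dualizing. In particular, for an open immersion $j:V\to X$ and a local system $L$ on $V$, the group $H^q_x(X,j_!L)$ is dual to $H^{2d-q}(V,L^\vee(d))$.
\end{enumerate}

In the situation of (G3), the tower obtained by extracting all roots of order prime to $p$ of the $t_j$ is acyclic. So the cohomology of $L_\nu(t_1,\ldots,t_s)$ is the continuous cohomology of $\Gamma^s$ with values in the character $\nu$. Hence
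\begin{equation}\label{eqSnc}
H^\bullet\big(X[1/t_1\cdots t_s],L_\nu(t_1,\ldots,t_s)\big)=0\qquad\text{for tame }\nu\ne(1,\ldots,1).
\end{equation}

Given an open immersion $j:V\to Y$, a complex $K$ on $V$ is \emph{clean} if $j_!K\to Rj_*K$ is an isomorphism. Given $\cN\subset\bZ^d$, we say that $\eta\in(\Ql^*)^d$ \emph{avoids} $\cN$ if $\eta$ is tame and $\eta^n\ne1$ for all $n\in\cN$.

\begin{prop}\label{propClean}
Let $g=(g_1,\ldots,g_d):Y\to(\bP^1_S)^d$ be an $S$-morphism, and let $j:V\to Y$ be the inverse image of the torus. There is a finite set $\cN\subset\bZ^d\setminus\{0\}$ such that $L_\eta(g)$ is clean for every $\ell\ne p$ and every $\eta$ avoiding $\cN$.
\end{prop}

\begin{proof}
Call a scheme $Y'$ over $Y$ \emph{good} if it is regular and, in each connected component, the inverse image of $V$ is either empty or the complement of a strict normal crossings divisor. Every scheme over $Y$ has a good $h$-cover, by (G2) applied to its reduced irreducible components. The usual inductive construction with coskeleta then gives an $h$-hypercover $\varepsilon:Y_\bullet\to Y$ with all $Y_a$ good. Let $j_a:V_a\to Y_a$ be the inverse image of $V$.

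Put $b=2\dim Y$. Let $D$ run through the irreducible components of $Y_a\setminus V_a$, for $a\le b$, that lie in a connected component of $Y_a$ meeting $V_a$. Set
$$n_D=(\ord_Dg_1,\ldots,\ord_Dg_d).$$
This vector is non-zero, because the generic point of $D$ does not map to the torus. Let $\cN$ be the finite set of all the $n_D$.

Let $\eta$ avoid $\cN$ and write $L=L_\eta(g)$. Let $C$ and $C_a$ be the cones of $j_!L\to Rj_*L$ and of $j_{a!}\varepsilon_a^*L\to Rj_{a*}\varepsilon_a^*L$. All of them lie in degrees $\ge0$, and $C$ lies in degrees $\le b$ by (G1).

We claim that $C_a=0$ for $a\le b$. This is clear on $V_a$ and on the connected components missing $V_a$. At any other point, let $t_D$ be local equations of the divisors $D$ through it. Units of the strict localization have compatible systems of roots of order prime to $p$. So $\varepsilon_a^*L$ becomes $\bigotimes_DL_{\eta^{n_D}}(t_D)$ there, and the claim follows from (\ref{eqSnc}).

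Cohomological descent holds for torsion sheaves and $h$-hypercovers, since it holds universally for Zariski covers and proper surjections. Choose a lattice in $L$. Apply descent to its finite quotients on $V$, and to their extensions by zero on $Y$, noting that $\varepsilon_a^*j_!=j_{a!}\varepsilon_a^*$. Taking cones, passing to the limit and inverting $\ell$, we obtain a first quadrant spectral sequence
$$E_1^{aq}=R^q\varepsilon_{a*}C_a\Longrightarrow\mathcal H^{a+q}(C).$$
Thus $C$ has no cohomology in degrees $\le b$, and $C=0$.
\end{proof}

\section{Generic Betti numbers}

For a noetherian scheme $Y$ of finite dimension, let $\DM_c(Y)$ be the category of constructible $h$-motives with rational coefficients. It is the thick subcategory generated by the objects $h_!\one(n)$, with $h$ smooth and $n\in\bZ$. We use the following results of \cite[\S\S6.2, 6.3, 7.2]{CD}.

\begin{enumerate}[label=(M\arabic*)]
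\item If $h$ is a morphism of finite type between excellent schemes of finite dimension, then $h_*$ preserves $\DM_c$.
\item If $R$ is a filtered union of rings $R_\alpha$, all noetherian of finite dimension, then $\DM_c(\spec R)$ is the $2$-colimit of the $\DM_c(\spec R_\alpha)$.
\item For $\ell$ invertible there is a triangulated tensor functor $\rho_\ell$ from $\DM_c(Y)$ to constructible $\Ql$-complexes. It commutes with inverse images, and with $h_!$ and $h_*$ for $h$ as in (M1).
\end{enumerate}

Write $G=\Gm^d$, with coordinates $t=(t_1,\ldots,t_d)$. Cleanness on $G_S$ refers to the inclusion $j:G_S\to(\bP^1_S)^d$.

\begin{lemma}\label{lemMot}
Let $M\in\DM_c(G_S)$. There is a finite set $\cN\subset\bZ^d\setminus\{0\}$ such that $\rho_\ell(M)\otimes L_\eta(t)$ is clean for every $\ell\ne p$ and every $\eta$ avoiding $\cN$.
\end{lemma}

\begin{proof}
The motives with this property form a thick subcategory stable under Tate twists. So we may take $M=h_!\one$ with $h:V\to G_S$. Compactifying $h$ and using the localization triangle, we may instead assume that $h$ is proper, with $V$ possibly singular.

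Choose a proper morphism $g:Y\to(\bP^1_S)^d$ extending $h$, with $j':V\to Y$ open and dense. Since $h$ is proper, $V=g^{-1}(G_S)$. By the projection formula, the map
$$j_!(Rh_*\Ql\otimes L_\eta(t))\to Rj_*(Rh_*\Ql\otimes L_\eta(t))$$
is obtained by applying $Rg_*$ to $j'_!L_\eta(g)\to Rj'_*L_\eta(g)$. Now use Proposition \ref{propClean}.
\end{proof}

Let $U$ be any scheme over $S$, and let $\pi:U'\to U$ be a torsor under a finite group. We say that a local system \emph{belongs to} $U'$ if it is attached to a representation of that group.

\begin{prop}\label{propGen}
Let $g:U\to G_S$ be a tuple of units. There is a finite set $\cN\subset\bZ^d\setminus\{0\}$ such that, for every $\ell\ne p$, every $W$ belonging to $U'$ and every $i$, the number
$$\dim H^i(U,W\otimes L_\eta(g))$$
is the same for all $\eta$ avoiding $\cN$. It is zero if $g_1\cdots g_d$ is the image of a non-unit of $A$.
\end{prop}

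\begin{proof}
By (M1), the motive $M=(g\pi)_*\one$ is constructible. Apply Lemma \ref{lemMot} to $M$ over $A$, and to its restriction $M_\kappa$ over $\kappa$. Let $\cN$ be the union of the two sets obtained.

The complex $K=Rg_*W$ is a direct summand of a finite sum of copies of $\rho_\ell(M)$. So if $\eta$ avoids $\cN$ and $L=L_\eta(t)$, both $K\otimes L$ and $K_\kappa\otimes L$ are clean. The projection formula, the first cleanness, and proper base change over the strictly local scheme $S$ give
\begin{align*}
H^i(U,W\otimes L_\eta(g))&=H^i\big((\bP^1_S)^d,Rj_*(K\otimes L)\big)\\
&=H^i\big((\bP^1_S)^d,j_!(K\otimes L)\big)=H^i_c(G_\kappa,K_\kappa\otimes L).
\end{align*}
Suppose that $g_1\cdots g_d$ is the image of a non-unit $f\in A$. Then $K$ is supported on the closed subscheme $t_1\cdots t_d=f$, which misses $G_\kappa$. This proves the last assertion.

In general we may replace $\kappa$ by its algebraic closure. Let $P^i$ be the perverse cohomology sheaves of $K_\kappa$. Since $j$ is an affine open immersion, $j_!$ and $Rj_*$ are $t$-exact over $\kappa$ \cite[4.1.3]{BBD}. So is tensoring with $L$. Hence every $P^i\otimes L$ is clean, and its cohomology agrees with its compactly supported cohomology. By Artin vanishing, both are concentrated in degree zero. The perverse spectral sequence now gives
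$$\dim H^i_c(G_\kappa,K_\kappa\otimes L)=\dim H^0_c(G_\kappa,P^i\otimes L)=\chi_c(G_\kappa,P^i\otimes L).$$

The last number equals $\chi_c(G_\kappa,P^i)$. To see this, twist by one factor $L_{\eta_a}(t_a)$ at a time and push forward with compact supports along $t_a$. On $\Gm$, the Grothendieck--Ogg--Shafarevich formula shows that a tame rank one twist does not change the Euler characteristic.
\end{proof}

\section{Families of local systems}

Let $U$ be a scheme over $S$ with a tuple of units $F=(f_1,\ldots,f_r)$, and let $W$ be a local system belonging to $U'$. Fix a tame point $\lambda$. Let $\cO$ be the ring of integers of a finite extension of $\bQ_\ell$ over which $\lambda$ and $W$ are defined, and put $\Lambda=\cO[[T_1,\ldots,T_r]]$.

We recall a standard construction, compare \cite{GL, EK}. Twist a lattice in $W$ by the character $\Gamma^r\to\Lambda^*$ with values $\lambda_j(1+T_j)$. Over each finite quotient of $\Lambda$, the cohomology of the resulting sheaf is a perfect complex, compatibly with change of coefficients, by (G1). The limit is a perfect complex $P$ of $\Lambda$-modules. Its derived fiber at a $\Ql$-point $z$ of the open unit polydisc is $R\Gamma(U,W\otimes L_{\lambda(1+z)})$.

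Take a minimal model of $P$ at the prime $(T_1,\ldots,T_r)$ and spread it out. We find $c\in\Lambda$ with $c(0)\ne0$ such that
\begin{equation}\label{eqMin}
\begin{gathered}
P[1/c]\text{ is represented by a complex of free modules}\\
\text{of rank }\dim H^i(U,W\otimes L_\lambda)\text{ in degree }i.
\end{gathered}
\end{equation}
In particular, the Betti numbers at points $\ell$-adically close to $\lambda$ are at most those at $\lambda$.

\begin{theorem}\label{thrmGeneral}
Let $A$ be any excellent strictly henselian local ring. For $U$, $F$ and $U'$ as above, there is a finite set $\cN\subset\bZ^r$ such that $\cV^i_k(U,W)$ is the set of tame points of a union of layers of $\cN$, for all $\ell\ne p$, all $W$ belonging to $U'$, and all $i,k$.
\end{theorem}

\begin{proof}
Let $H\subset\Gm^r$ be a closed subgroup of dimension $d>0$, defined by equations $\lambda^n=1$. We first construct a finite set $\cN(H)\subset\bZ^r$, independent of $\ell$ and $W$, with two properties:
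\begin{itemize}
\item no element of $\cN(H)$ is trivial on the identity component of $H$;
\item on each connected component of $H$, the Betti numbers of $W\otimes L_\lambda$ are the same for all $\lambda$ avoiding $\cN(H)$.
\end{itemize}

After an invertible monomial change of the $f_j$, the components of $H$ have the form $\Gm^d\times\{\tau\}$ with $\tau$ torsion. Such a component has tame points only if the order of $\tau$ is prime to $p$. Let $m$ be a common multiple, prime to $p$, of these orders. Let $U''$ be the torsor obtained from $U'$ by adjoining $m$-th roots of $f_{d+1},\ldots,f_r$. Then $W\otimes L_\tau(f_{d+1},\ldots,f_r)$ belongs to $U''$. Proposition \ref{propGen}, applied to $U''$ and $g=(f_1,\ldots,f_d)$, gives $\cN(H)$.

Start with $H=\Gm^r$. Whenever a group $H$ of positive dimension has been obtained, form the groups $H\cap\{\lambda^n=1\}$ for $n\in\cN(H)$. They have smaller dimension, so only finitely many groups arise. Let $\cN$ be the union of all the sets $\cN(H)$ used. The components of all these groups are layers of $\cN$.

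Let $C$ be a component of one of these groups $H$. We show by induction on $\dim C$ that $\cV^i_k(U,W)\cap C$ is the set of tame points of a union of layers. This is clear if $C$ is a point or has no tame point. Otherwise, let $e$ be the $i$-th Betti number at the points of $C$ avoiding $\cN(H)$. Every tame point of $C$ is an $\ell$-adic limit of such points, so its $i$-th Betti number is at least $e$ by (\ref{eqMin}).

If $e\ge k$, then all tame points of $C$ lie in $\cV^i_k(U,W)$. If $e<k$, then $\cV^i_k(U,W)\cap C$ lies in the union of the sets $C\cap\{\lambda^n=1\}$ with $n\in\cN(H)$, and the induction hypothesis applies to their components. The case $C=\Gm^r$ is the theorem.
\end{proof}

\begin{lemma}\label{lemTwo}
Let $A$ be regular and $F$ as in Theorem \ref{thrmSupp}. For every $\lambda\in\cS_\ell(F)$ there are a geometric point $x$ of $\{f=0\}$ and an integer $d$ such that:
\begin{enumerate}
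\item the complex (\ref{eqMin}) for $U_x$, with $W$ trivial, is a square matrix in degrees $d-1$ and $d$, whose determinant is non-zero and vanishes at $T=0$;
\item $\lambda$ lies on a torsion translated subtorus of codimension one, all of whose tame points belong to $\cS_\ell(F)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Among the points with $H^\bullet(U_x,L_\lambda)\ne0$, choose $x$ so that the dimension $d$ of the strict localization $X$ at $x$ is minimal. Let $j:U_x\to X$ be the inclusion. By minimality, $j_!L_\lambda=Rj_*L_\lambda$ on $X\setminus\{x\}$. Since $j_!L_\lambda$ has zero stalk at $x$,
$$H^i(U_x,L_\lambda)=H^i(X\setminus\{x\},j_!L_\lambda)=H^{i+1}_x(X,j_!L_\lambda).$$
By (G4), this space is dual to $H^{2d-1-i}(U_x,L_\lambda^\vee)$. As $U_x$ is affine, (G1) shows that it vanishes for $i<d-1$ and for $i>d$.

So (\ref{eqMin}) has two terms. By the last assertion of Proposition \ref{propGen}, applied over $X$, the complex is exact at all nearby points outside finitely many hypersurfaces. It is not exact at $T=0$. This proves (1).

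By Theorem \ref{thrmGeneral}, the set of tame $\nu$ with $H^\bullet(U_x,L_\nu)\ne0$ is the set of tame points of a finite union of torsion translated subtori. By (1), its intersection with a small closed polydisc around $\lambda$ is the zero set of one non-zero analytic function, vanishing at $\lambda$. By the Nullstellensatz for Tate algebras and the principal ideal theorem, this set has dimension $r-1$ at $\lambda$. So one of the translated subtori through $\lambda$ has codimension one.
\end{proof}

\section{The rest of the proofs}

\begin{proof}[Proof of Theorem \ref{thrmMain} and Corollary \ref{corInv}]
The theorem is a case of Theorem \ref{thrmGeneral}. For the corollary, take $U'=U$ and choose $N$ such that every layer of $\cN$ contains a point killed by $N$. If $a'\equiv1\pmod N$, then $\lambda\mapsto\lambda^{a'}$ maps each layer to itself.

Write $L=L_\lambda$, and choose $a'\equiv1\pmod N$ with $a'\equiv a\pmod m$. Then $\lambda^a=\lambda^{a'}$ lies in every $\cV^i_k(U,\Ql)$ containing $\lambda$. This gives one inequality. The other follows by using an inverse of $a$ modulo $m$.
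\end{proof}

For Theorem \ref{thrmMult} we need motives with coefficients in a number field $E$. By this we mean objects of $\DM_c$ with an action of $E$. For such an $M$ and an embedding $\sigma:E\to\Ql$, let $\rho_\sigma(M)$ be the direct summand of $\rho_\ell(M)$ on which $E$ acts through $\sigma$. The next lemma is well known, see \cite{Ci} for much more general statements.

\begin{lemma}\label{lemDet}
Let $M$ be a constructible motive with coefficients in $E$ over a finite field, and let $\phi$ be the geometric Frobenius. There is $\delta(M)\in E^*$ such that
$$\prod_i\det\big(\phi\mid H^i(\rho_\sigma M)\big)^{(-1)^i}=\sigma(\delta(M))$$
for every $\ell$ different from the characteristic and every $\sigma$.
\end{lemma}

\begin{proof}
Over a finite field, $\DM_c$ is Voevodsky's category of geometric motives with rational coefficients. It is rigid, its unit has endomorphism ring $\bQ$, and $\phi$ is the realization of a natural endomorphism of $M$. Tensor functors preserve traces. So for $e\in E$, the alternating trace of $e\phi^n$ on $\rho_\ell(M)$ is a rational number independent of $\ell$.

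This number is $\bQ$-linear in $e$, hence equals $\Tr_{E/\bQ}(ec_n)$ for a unique $c_n\in E$. By linear independence of the embeddings, the alternating trace of $\phi^n$ on $\rho_\sigma(M)$ is $\sigma(c_n)$. Therefore
$$\prod_i\det\big(1-s\phi\mid H^i(\rho_\sigma M)\big)^{(-1)^i}$$
is the image under $\sigma$ of one power series in $E[[s]]$. This series is a rational function over $\Ql$, hence over $E$. Its leading term at $s=\infty$ has the form $\delta(M)(-s)^\chi$, and this defines $\delta(M)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thrmMult}]
We only use that $h:U\to S$ is of finite type, that the $f_j$ are units on $U$, and that their product $f$ comes from a non-unit of $A$.

\smallskip
\emph{The multiplicity as a length.} Fix $\ell$ and $\sigma$. Take the complex $P$ of Section 4 at the point $\sigma\lambda$, with $W$ trivial. Let $Q$ be its derived base change along the map $\Lambda\to\Ql[[u]]$ sending every $T_j$ to $u$. Then
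$$R\Gamma(U,L_{\sigma\lambda}\otimes J_n)=Q/u^n,$$
where the quotient is derived. By Proposition \ref{propGen}, with $d=1$, $g=f$ and $W=L_{\sigma\lambda}$, the restriction of $P$ to the diagonal has only finitely many non-zero fibers at $\Ql$-points. So the cohomology of $Q$ has finite length.

Hence $Q$ is quasi-isomorphic to a finite direct sum of complexes
$$\Ql[[u]]\xrightarrow{\ u^e\ }\Ql[[u]].$$
Take $n$ at least as large as every exponent $e$. A summand in degrees $i$ and $i+1$ contributes $e$ to the dimension of both $H^i(Q/u^n)$ and $H^{i+1}(Q/u^n)$. Thus $\mult_\ell$ is well defined, and
\begin{equation}\label{eqLength}
\mult_\ell(U,\sigma\lambda)=-\sum_i(-1)^i\dim H^i(Q).
\end{equation}

Consider the exact sequence $0\to J_n\to J_{2n}\to J_n\to0$ given by multiplication by $u^n$ and by reduction. It induces exact sequences
$$H^i(Q/u^n)\xrightarrow{\ \alpha^i\ }H^i(Q/u^{2n})\xrightarrow{\ \beta^i\ }H^i(Q/u^n).$$
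On a summand in degrees $i$ and $i+1$, the maps $\alpha^i$ and $\beta^{i+1}$ are bijective, while $\alpha^{i+1}$ and $\beta^i$ are zero. Hence, for all $i$,
\begin{equation}\label{eqKer}
\im\alpha^i=\ker\beta^i,\qquad\im\beta^i=\ker\alpha^i,\qquad\dim\ker\alpha^i=\dim H^i(Q).
\end{equation}
Any other injection $J_n\to J_{2n}$ or surjection $J_{2n}\to J_n$ of $\Gamma$-modules differs from the one above by a unit of $\Ql[[u]]$. So it has the same kernels and images on cohomology.

\smallskip
\emph{Lifting to motives.} Let $\pi:U_m\to U$ be the torsor of $m$-th roots of the $f_j$. An isotypic summand $\mathbf L$ of $\pi_*\one\otimes E$ satisfies $\rho_\sigma(\mathbf L)=L_{\sigma\lambda}$ for all $\ell$ and $\sigma$.

The coordinate of $\Gm$ defines the Kummer motive $\mathbf K$, with a distinguished triangle $\one\to\mathbf K\to\one(-1)\to\one[1]$. Its realizations are the unipotent Jordan blocks of size two. Put $\mathbf J_n=\operatorname{Sym}^{n-1}\mathbf K$. Multiplying $n$ times by $\one\to\mathbf K$, and contracting $n$ times with $\mathbf K\to\one(-1)$, gives morphisms
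$$\mathbf J_n\to\mathbf J_{2n}\to\mathbf J_n(-n).$$
They realize to an injection and a surjection of Jordan blocks.

Let $\iota:\spec\kappa\to S$ be the closed point, and set
$$M_n=\iota^*h_*(\mathbf L\otimes f^*\mathbf J_n).$$
By (M1), this is a constructible motive over $\kappa$ with coefficients in $E$. By (M3), $\rho_\sigma(M_n)=R\Gamma(U,L_{\sigma\lambda}\otimes J_n)$. We obtain morphisms
$$M_n\xrightarrow{\ \alpha\ }M_{2n}\xrightarrow{\ \beta\ }M_n(-n)$$
whose realizations satisfy (\ref{eqKer}) for large $n$.

\smallskip
\emph{Comparing two realizations.} Let $(\ell,\sigma)$ and $(\ell',\sigma')$ be given, and take $n$ large enough for both. By (M2), the motives $M_n$ and $M_{2n}$, their $E$-actions, and the morphisms $\alpha$ and $\beta$ descend to a finitely generated $\bZ[1/\ell\ell']$-subalgebra $R\subset\kappa$. After localizing $R$, the cohomology sheaves of both realizations are lisse.

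The relations (\ref{eqKer}) hold at the geometric generic point. So they hold as relations between lisse subsheaves on $\spec R$, the second in the form $\im\beta^i=(\ker\alpha^i)(-n)$. Restrict everything to a closed point of $\spec R$, with residue field $\mathbb F_q$. In the Grothendieck group of Frobenius modules,
\begin{align*}
[H^i(\rho_\sigma M_n)]&=[\im\alpha^i]+[\ker\alpha^i],\\
[H^i(\rho_\sigma M_{2n})]&=[\im\alpha^i]+[(\ker\alpha^i)(-n)].
\end{align*}
The twist multiplies every eigenvalue of $\phi$ by $q^n$. By Lemma \ref{lemDet}, (\ref{eqLength}) and (\ref{eqKer}),
$$\delta(M_n)/\delta(M_{2n})=q^{\,n\cdot\mult_\ell(U,\sigma\lambda)}.$$
The same equality holds for $(\ell',\sigma')$, with the same left-hand side. Hence the two multiplicities agree.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thrmSupp}]
Apply Proposition \ref{propClean} to $Y=\spec A$ and $g=F$. It shows that $\cS_\ell(F)$ lies in finitely many hypersurfaces $\lambda^n=1$. By Lemma \ref{lemTwo}(2), $\cS_\ell(F)$ is the set of tame points of a union of connected components of these hypersurfaces. If a torsion translated subtorus has a tame point, then its torsion points of order prime to $p$ are Zariski dense in it. So $\cS_\ell(F)$ is determined by its torsion points.

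Let $\lambda$ be a tame torsion point. We claim that
$$\lambda\in\cS_\ell(F)\iff\mult_\ell(U_x,\lambda)\ne0\text{ for some geometric point $x$ of }\{f=0\}.$$
If $\lambda\notin\cS_\ell(F)$, then $L_\lambda\otimes J_n$ has no cohomology on any $U_x$, being an iterated extension of copies of $L_\lambda$. If $\lambda\in\cS_\ell(F)$, take $x$ and $d$ as in Lemma \ref{lemTwo}. The complex $Q$ for $U_x$ is then a non-invertible square matrix over $\Ql[[u]]$ with cohomology of finite length. So $H^d(Q)$ is its only non-zero cohomology group, and the claim follows from (\ref{eqLength}).

Now apply Theorem \ref{thrmMult} to the strict localizations of $A$. It follows that the set
$$\{\lambda\in(\overline\bQ^*)^r\mid\lambda\text{ has finite order prime to $p$, and }\sigma\lambda\in\cS_\ell(F)\}$$
is the same for all $\ell\ne p$ and all $\sigma:\overline\bQ\to\Ql$. In particular, it is stable under $\operatorname{Gal}(\overline\bQ/\bQ)$. Its Zariski closure is the required hypersurface $\cS(F)$.
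\end{proof}

\section{Singular ambient space}

Regularity of $A$ was not used in Theorem \ref{thrmGeneral} or in the proof of Theorem \ref{thrmMult}. On a singular germ, however, the local systems $L_\lambda$ need not account for all tame rank one local systems. Some hypothesis is necessary for a statement about all of them, since fundamental groups of links of isolated complex singularities are arbitrary finitely presented groups \cite{KK}. The following one is sufficient.

\begin{theorem}
Let $A$ be an excellent strictly henselian normal local domain with finitely generated divisor class group, and let $U\subset\spec A$ be open and non-empty. Then the maximal abelian prime-to-$p$ quotient of $\pi_1(U)$ is $\Delta\times\Gamma^r$, with $\Delta$ finite. The cohomology jump loci in its group of $\ell$-adic characters are the sets of tame points of finite unions of torsion translated subtori of $\operatorname{Hom}(\Delta,\Gm)\times\Gm^r$. These translated subtori belong to a finite list independent of $\ell$.
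\end{theorem}

\begin{proof}
Since $A$ is normal, taking divisors embeds $\cO(U)^*/A^*$ in the free abelian group on the prime divisors missing from $U$. Let $f_1,\ldots,f_r$ represent a basis of $\cO(U)^*/A^*$. For $m$ prime to $p$, the group $A^*$ is $m$-divisible, so the Kummer sequence gives
$$0\to(\bZ/m)^r\to H^1(U,\mu_m)\to\Pic(U)[m]\to0.$$
The group $\Pic(U)$ is a subquotient of the class group of $A$, so its torsion is finite. In the colimit over $m$ the left-hand term is divisible, and the sequence splits.

Dualizing gives the decomposition $\Delta\times\Gamma^r$, in which the projection to $\Gamma^r$ is defined by the roots of the $f_j$. It remains to apply Theorem \ref{thrmGeneral} to the $\Delta$-torsor $U'\to U$.
\end{proof}

\end{document}
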